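\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{es}[teo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\Poin}{Poin}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of Gaiffi's exponential formulas\\ for models of complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gaiffi's exponential formulas for the Poincar\'e series of the minimal wonderful models \(Y_{G(r,p,n)}\). A model projects onto \(\C^n\) and is a line bundle over the fibre of this projection at the origin. Computing its virtual Poincar\'e polynomial in these two ways gives an identity from which the formulas follow by Lagrange's expansion. The computation needs no cohomology basis, nested sets or trees, and it covers the braid case, the groups \(G(r,1,n)\) and the groups \(G(r,r,n)\) together.
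\end{abstract}

\section{Introduction}

We begin with the groups and their arrangements. Let \(\mu_r\) be the group of \(r\)-th roots of unity and let \(p\) divide \(r\). The complex reflection group \(G(r,p,n)\) consists of the \(n\times n\) monomial matrices whose nonzero entries lie in \(\mu_r\) and have product in \(\mu_{r/p}\). Its reflecting hyperplanes are \(x_i=\zeta x_j\) (\(i\neq j\), \(\zeta\in\mu_r\)) and, when \(p<r\), also \(x_i=0\). The pairs \((r,p)=(1,1),(2,1),(2,2)\) give the Weyl groups of types \(A_{n-1},B_n,D_n\).

Let \(Y_{G(r,p,n)}\) be the minimal De Concini--Procesi model of this arrangement. We put \(\Poin(Y)=\sum_i\dim H^i(Y,\Q)\,q^{i/2}\) and consider the Poincar\'e series
\[
\Phi_{G(r,p)}(q,t)=1+t+\sum_{n\geq2}\Poin(Y_{G(r,p,n)})\frac{t^n}{n!}.
\]

\subsection{The Betti numbers of the models \(Y_{G(r,p,n)}\)}

Wonderful models were introduced in \cite{DCP}. In type \(A_{n-1}\) their Betti numbers are those of the moduli space \(\overline M_{0,n+1}\), computed by Keel, Manin and Getzler \cite{Keel,Manin,Getzler}. Yuzvinsky \cite{Yuz} found a monomial basis of the cohomology, indexed by nested sets with exponents, and used it to treat the types \(B\) and \(D\) (see also \cite{GaiBlow}). Henderson \cite{Hen} obtained an equivariant functional equation for every \(r\) from the stratification of the model by nested sets.

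Gaiffi \cite{Gai}, extending his work with Callegaro in type \(A\) \cite{CG}, gave non recursive formulas for \(\Phi_{G(r,p)}\) in terms of products of exponentials. His proof starts from Yuzvinsky's basis, represents its elements by weighted forests, and turns the forests into weighted set partitions by a bijection from \cite{GaiKC}, related to one of Erd\H{o}s and Sz\'ekely \cite{ES}.

More recently Eur, Ferroni, Matherne, Pagaria and Vecchi \cite{EFMPV} proved recursions for arbitrary building sets, by inclusion--exclusion on the monomial basis, and interpreted them through sequences of blow-ups. From these Ferroni, Pagaria and Vecchi \cite{FPV} recovered the functional equation of type \(B\). Pagaria and Scognamiglio \cite{PS} developed an equivariant version and applied it to the types \(A\), \(B\) and \(D\).

\subsection{An approach by double counting}

We reprove the main result of \cite{Gai}, namely its Theorems 5.2 and 5.3, which are Theorems \ref{teo:B} and \ref{teo:D} below. (The face counts for polytopes at the end of \cite{Gai} are a separate result, which we do not discuss.)

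The idea is to stratify \(\C^n\) rather than the boundary of the model. Each fibre of the projection \(Y\to\C^n\) is a product of fibres over the origin of models of the same kind. On the other hand \(Y\) is a line bundle over its own fibre over the origin. Both facts can be read off from the definition (Section \ref{sec:models}), and comparing them gives a functional equation (Section \ref{sec:count}). The braid case needs no separate treatment, since it is the case \(r=1\) of this equation. The correction factor in type \(D\) only records that \(Y_{G(2,2,2)}=\C^2\). In Section \ref{sec:series} we take a logarithm and recognize Gaiffi's series as Lagrange expansions, which completes the proof. Section \ref{sec:weak} is an independent complement on the combinatorial meaning of one of these series.

Two general results are quoted: the smoothness of the models and the existence of the virtual Poincar\'e polynomial. We assume nothing about the cohomology of the models or of \(\overline M_{0,n}\).

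What we offer is the short route, and its intermediate formulas have precedents. For \(r\geq2\), equation \eqref{eq:B} is \cite[Corollary 2.5]{Hen}. Coefficient by coefficient it is an instance of the second recursion of \cite[Theorem 1.1]{EFMPV}, and we sum over the strata as \cite{FPV} does for \(r=2\). An equivariant form of \eqref{eq:D} is in \cite{PS}. Additive invariants were applied to these and related spaces in \cite{Manin,Getzler,Hen}, and Lagrange inversion was applied in type \(A\) in \cite{AMN,EFMPV}.

\section{Models}
\label{sec:models}

\subsection{Wonderful models and their fibres}

Let \(\G\) be a finite family of proper subspaces of a finite dimensional complex vector space \(V\). (The papers \cite{DCP,Gai} list their annihilators instead.) The model \(Y_\G\) is the closure in \(V\times\prod_{X\in\G}\Proj(V/X)\) of the graph of the natural map
\begin{equation}\label{eq:map}
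V\setminus\bigcup_{X\in\G}X\longrightarrow\prod_{X\in\G}\Proj(V/X).
\end{equation}
Hyperplanes can be added to \(\G\) or removed from it without changing \(Y_\G\), since for them \(\Proj(V/X)\) is a point. Let \(\pi:Y_\G\to V\) be the projection. We call the projective variety \(F_\G=\pi^{-1}(0)\) the \emph{central fibre}. All preimages are taken with their reduced structure.

The \emph{product} of two families \(\G_1\) in \(V_1\) and \(\G_2\) in \(V_2\) is the family of the subspaces \(X_1\oplus V_2\) and \(V_1\oplus X_2\), with \(X_i\in\G_i\). Its graph is the product of the two graphs, so its central fibre is \(F_{\G_1}\times F_{\G_2}\).

\begin{lem}[cf.\ \cite{DCP}]\label{lem:fibres}
\leavevmode
\begin{enumerate}
\item[(a)] Let \(\Hc\subset\G\), and let \(S\subset V\) be a locally closed subvariety contained in every member of \(\Hc\) and disjoint from the other members of \(\G\). Then \(\pi^{-1}(S)\cong S\times F_\Hc\).
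\item[(b)] If \(\{0\}\in\G\), then \(Y_\G\) is a line bundle over \(F_\G\).
\end{enumerate}
\end{lem}

\begin{proof}
(a) The maps to \(\Proj(V/X)\), for \(X\in\G\setminus\Hc\), are regular on an open set containing \(S\). Over this open set \(Y_\G\) is therefore the graph of a morphism defined on \(Y_\Hc\), and we may replace \(\G\) by \(\Hc\). For \(x\in S\), the translation \((v,y)\mapsto(v+x,y)\) preserves the graph that defines \(Y_\Hc\), and hence its closure. So \((x,y)\in Y_\Hc\) if and only if \((0,y)\in Y_\Hc\).

(b) Let \(Z\) be the closure of the image of \eqref{eq:map}. It projects birationally onto the factor \(\Proj(V)\). The pull-back \(L\subset V\times Z\) of the tautological line bundle is closed and irreducible, has dimension \(\dim V\), and contains the graph of \eqref{eq:map}. Hence \(L=Y_\G\), and its zero section is \(F_\G\).
\end{proof}

\subsection{Poincar\'e polynomials}

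Given a hyperplane arrangement in \(V\), an intersection \(X\neq V\) of its hyperplanes is \emph{irreducible} if the hyperplanes that contain \(X\) cannot be split into two nonempty sets whose linear forms span subspaces in direct sum. The \emph{minimal model} is \(Y_\G\), where \(\G\) is the family of irreducibles. These are the two results that we quote.

\begin{itemize}
\item The minimal model is smooth \cite[Section 3]{DCP}.
\item Every complex algebraic variety \(Z\) has a \emph{virtual Poincar\'e polynomial} \([Z]\in\Z[q^{1/2}]\). It is additive on finite decompositions into locally closed subvarieties, multiplicative on products, and equal to \(\Poin(Z)\) when \(Z\) is smooth and projective. This is a standard consequence of mixed Hodge theory, see \cite[Section 4.5]{Ful}. In particular \([\C]=[\Proj^1]-1=q\).
\end{itemize}

Suppose that \(Y_\G\) is a minimal model and \(\{0\}\in\G\). By Lemma \ref{lem:fibres}(b), \(F_\G\) is smooth and projective and is a deformation retract of \(Y_\G\). Since a line bundle is locally trivial in the Zariski topology, we get
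\begin{equation}\label{eq:bundle}
\Poin(Y_\G)=[F_\G],\qquad [Y_\G]=q\,[F_\G].
\end{equation}

\section{The double count for \(G(r,p,n)\)}
\label{sec:count}

\subsection{Strata and irreducibles}

Fix \(r\geq1\). To a point \(x\in\C^n\) we attach the following data:
\begin{itemize}
\item the set \(I_0=\{i:x_i=0\}\), which may be empty;
\item the partition \(\{I_1,\dots,I_k\}\) of the other indices according to the value of \(x_i^r\);
\item the ratios \(x_i/x_{i'}\in\mu_r\), for \(i,i'\) in the same block \(I_j\), \(j\geq1\).
\end{itemize}
A \emph{stratum} is the set of all points with given data. A block of size \(m\) admits \(r^{m-1}\) systems of ratios.

As in \cite{Yuz,Gai}, we use the names \emph{strong} and \emph{weak} subspace with index set \(I\) for, respectively,
\[
\{x_i=0\ \text{for all } i\in I\}\quad(|I|\geq1),\qquad
\{\zeta_ix_i=\zeta_jx_j\ \text{for all } i,j\in I\}\quad(|I|\geq2,\ \zeta_i\in\mu_r).
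\]
For \(n\geq0\), let \(\Bc_{r,n}\) be the family of all these subspaces of \(\C^n\). Let \(\Dc_n\) be \(\Bc_{2,n}\) without the strong subspaces with \(|I|\leq2\).

We recall why these are the relevant families. Consider the arrangement \(x_i=\zeta x_j\) with the coordinate hyperplanes, or (for \(r\geq2\)) without them. Its hyperplanes through a point \(x\) split according to \(I_0,\dots,I_k\). Each \(I_j\), \(j\geq1\), carries a braid arrangement up to rescaling, and \(I_0\) carries the original arrangement in \(|I_0|\) variables. Three hyperplanes through a subspace of codimension two cannot be separated, so these pieces do not split further, except for the two hyperplanes of \(G(2,2,2)\). Thus the family of irreducibles is \(\Bc_{r,n}\) when the coordinate hyperplanes are present. When they are absent, it is \(\Dc_n\) for \(r=2\), and it differs from \(\Bc_{r,n}\) only by hyperplanes for \(r\geq3\). Therefore
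\begin{equation}\label{eq:models}
Y_{G(r,p,n)}=Y_{\Bc_{r,n}}\quad\text{if } r\geq2 \text{ and } (r,p)\neq(2,2),\qquad Y_{G(2,2,n)}=Y_{\Dc_n}.
\end{equation}

The families \(\Bc_{r,n}\) and \(\Dc_n\) contain \(\{0\}\), with the exceptions \(\Bc_{r,0},\Dc_0,\Dc_1,\Dc_2\). For these the model is \(\C^n\) and the central fibre is a point, so the first equality of \eqref{eq:bundle} still holds.

\subsection{The functional equation}

All our series have coefficients in \(\Q(q^{1/2})\), and \(\int\) denotes the primitive in \(t\) with constant term \(0\). Put
\[
B_r(t)=\sum_{n\geq0}[F_{\Bc_{r,n}}]\frac{t^n}{n!},\qquad
D(t)=\sum_{n\geq0}[F_{\Dc_n}]\frac{t^n}{n!},\qquad
A(t)=1+\int B_1(t).
\]
By \eqref{eq:bundle} and \eqref{eq:models}, \(\Phi_{G(2,2)}=D\), and \(\Phi_{G(r,p)}=B_r\) in all the other cases with \(r\geq2\).

\begin{prop}\label{prop:count}
For every \(r\geq1\) we have
\begin{align}
qB_r(t)+(1-q)&=B_r(t)\,A(rt)^{(q-1)/r},\label{eq:B}\\
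qD(t)+(1-q)\Bigl(1-q\frac{t^2}{2}\Bigr)&=D(t)\,A(2t)^{(q-1)/2}.\label{eq:D}
\end{align}
\end{prop}

\begin{proof}
Let \(\G_n=\Bc_{r,n}\) for the first identity, and \(\G_n=\Dc_n\), \(r=2\), for the second. We show that both sides equal \(\sum_n[Y_{\G_n}]t^n/n!\). For the left side this follows from \eqref{eq:bundle}: we have \([Y_{\G_n}]=q[F_{\G_n}]\), except that \(q^n-q\) must be added for \(\Bc_{r,0},\Dc_0,\Dc_1,\Dc_2\).

For the right side, let \(S\) be a stratum with \(k\) blocks. Keeping one coordinate from each block identifies \(S\) with
\[
C_k=\{y\in(\C^*)^k: y_1^r,\dots,y_k^r\text{ are distinct}\}.
\]
The variety \(C_{k+1}\) is the complement of \(1+kr\) disjoint sections in \(C_k\times\C\), so
\[
[S]=(q-1)(q-1-r)\cdots(q-1-(k-1)r)=r^k\,k!\binom{(q-1)/r}{k}.
\]

After multiplying the coordinates by roots of unity, we may assume that all the ratios of \(S\) are \(1\). The members of \(\G_n\) through any point of \(S\) are then those with index set contained in \(I_0\), and the diagonals \(x_{i_1}=\dots=x_{i_s}\) with all indices in one block. They form the product of \(\G_{|I_0|}\) and of the families of diagonals of the spaces \(\C^{I_j}\). In the coordinates \(x_1-x_m,\dots,x_{m-1}-x_m,x_m\), the family of diagonals of \(\C^m\) is the product of \(\Bc_{1,m-1}\) and the empty family in \(\C\). So Lemma \ref{lem:fibres}(a) gives
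\[
[\pi^{-1}(S)]=[S]\,[F_{\G_{|I_0|}}]\prod_{j=1}^k[F_{\Bc_{1,|I_j|-1}}].
\]
One block, with its choice of ratios, has exponential generating series
\[
\sum_{m\geq1}r^{m-1}[F_{\Bc_{1,m-1}}]\frac{t^m}{m!}=\frac{A(rt)-1}{r}.
\]
In the sum over all strata, the set \(I_0\) contributes the factor \(B_r(t)\) or \(D(t)\), and the unordered blocks contribute the factor
\[
\sum_{k\geq0}\frac{[C_k]}{k!}\Bigl(\frac{A(rt)-1}{r}\Bigr)^k
=\sum_{k\geq0}\binom{(q-1)/r}{k}\bigl(A(rt)-1\bigr)^k=A(rt)^{(q-1)/r}.\qedhere
\]
\end{proof}

\section{Series}
\label{sec:series}

Write \([j]_q=1+q+\dots+q^{j-1}\) and, for a fixed \(r\), put
\[
g(t)=\sum_{i\geq2}q[i-1]_q\frac{t^i}{i!},\qquad
h(t)=\frac1r\sum_{i\geq3}q[i-2]_q\frac{(rt)^i}{i!}.
\]
Since \(q[i-1]_q=(q^i-q)/(q-1)\), we have
\begin{equation}\label{eq:gh}
1-g(t)=\frac{qe^t-e^{qt}}{q-1},\qquad h'(t)=g(rt).
\end{equation}
Gaiffi's formulas are built from the two series
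\begin{align*}
K_{G(r,1)}(q,t,z)&=e^t\prod_{i\geq3}e^{\frac zr q[i-2]_q\frac{(rt)^i}{i!}}=e^t\,e^{zh(t)},\\
\gamma_{G(r,1)}(q,t,z)&=\Bigl(\sum_{i\geq2}q[i-1]_q\frac{t^{i-1}}{(i-1)!}\Bigr)\prod_{i\geq3}e^{\frac zr q[i-2]_q\frac{(rt)^i}{i!}}=g'(t)\,e^{zh(t)}.
\end{align*}
Let \(\partial=\partial/\partial t\). Setting \(z=\partial\) in a series \(\sum_kz^kP_k(t)\) means forming \(\sum_k\partial^kP_k(t)\). With this convention, put
\[
\Kc_{G(r,1)}(q,t)=1+\int K_{G(r,1)}(q,t,\partial),\qquad
\Gamma_{G(r,1)}(q,t)=\int\gamma_{G(r,1)}(q,t,\partial).
\]

\begin{rem}
We have corrected two misprints of the arXiv text of \cite{Gai}. There the term \(t\) is missing from the definition of \(\Phi\), and \((tr/i!)^i\) is printed for \((rt)^i/i!\) in the definition of \(\gamma\).
\end{rem}

The substitution \(z=\partial\) is Lagrange's expansion in disguise. We include the classical proof by residues (see for instance \cite{Ges}).

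\begin{lem}[Lagrange]\label{lem:lagrange}
Let \(R\) be a commutative \(\Q\)-algebra. Suppose that \(\eta\in t^2R[[t]]\) and \(u\in tR[[t]]\) satisfy \(u-\eta(u)=t\). Then for every \(f\in R[[t]]\)
\[
\partial\bigl(f(u)\bigr)=\sum_{k\geq0}\frac{1}{k!}\,\partial^k\bigl(f'\eta^k\bigr)=\bigl(f'(t)\,e^{z\eta(t)}\bigr)\big|_{z=\partial}.
\]
\end{lem}

\begin{proof}
Every formal Laurent series \(G\) satisfies \(\Res G(u)u'=\Res G\), because \(u^mu'\) is a derivative for \(m\neq-1\) and \(u'/u\) has residue \(1\). Take \(G=f'\cdot(t-\eta)^{-n-1}\), so that \(G(u)u'=t^{-n-1}\partial(f(u))\). The coefficient of \(t^n\) in \(\partial(f(u))\) is then
\[
\Res\frac{f'}{(t-\eta)^{n+1}}=\sum_{k\geq0}\binom{n+k}{k}\Res\frac{f'\eta^k}{t^{n+k+1}},
\]
and the \(k\)-th term is the coefficient of \(t^n\) in \(\partial^k(f'\eta^k)/k!\).
\end{proof}

\subsection{The formula for \(G(r,1,n)\)}

\begin{teo}[{\cite[Theorem 5.2]{Gai}}]\label{teo:B}
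Let \(r\geq2\). For every divisor \(p<r\) of \(r\),
\[
\Phi_{G(r,p)}(q,t)=\Phi_{G(r,1)}(q,t)=\frac{\Kc_{G(r,1)}(q,t)}{1-\Gamma_{G(r,1)}(q,t)}.
\]
\end{teo}

\begin{proof}
Both Poincar\'e series equal \(B_r\). For every \(r\geq1\) put \(u_r(t)=\frac1r\log A(rt)\). By \eqref{eq:B} and \eqref{eq:gh},
\begin{equation}\label{eq:solved}
B_r=\frac{q-1}{q-e^{(q-1)u_r}}=\frac{e^{u_r}}{1-g(u_r)}.
\end{equation}
For \(r=1\) we also have \(B_1=A'=u_1'e^{u_1}\), so \(u_1'\,(1-g(u_1))=1\). As \(u_r(t)=u_1(rt)/r\), this gives \(u_r'\,(1-g(ru_r))=1\) for every \(r\). Integrating, with the help of \eqref{eq:gh}, we find
\[
u_r-h(u_r)=t.
\]
Lemma \ref{lem:lagrange}, applied with \(\eta=h\) to \(f=e^t\) and to \(f=g\), now says that \(e^{u_r}=\Kc_{G(r,1)}\) and \(g(u_r)=\Gamma_{G(r,1)}\). So \eqref{eq:solved} is the desired formula.
\end{proof}

\begin{rem}
The family \(\Bc_{1,n-1}\) consists of the irreducibles of the braid arrangement in \(\C^n/\C(1,\dots,1)\), so \(A=\Phi_{G(1,1)}\). The identity \(A=e^{u_1}=\Kc_{G(1,1)}\) found in the proof is the formula of Callegaro and Gaiffi \cite{CG} for the Betti numbers in type \(A\).
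\end{rem}

\subsection{The formula for \(G(r,r,n)\)}

\begin{teo}[{\cite[Theorem 5.3]{Gai}}]\label{teo:D}
We have \(\Phi_{G(r,r)}=\Phi_{G(r,1)}\) for \(r\geq3\), and
\[
\Phi_{G(2,2)}(q,t)=\Bigl(1-q\frac{t^2}{2}\Bigr)\frac{\Kc_{G(2,1)}(q,t)}{1-\Gamma_{G(2,1)}(q,t)}.
\]
\end{teo}

\begin{proof}
The first claim follows from \eqref{eq:models}. Solving \eqref{eq:B} for \(B_2\) and \eqref{eq:D} for \(D\) gives \(D=(1-qt^2/2)B_2\), and Theorem \ref{teo:B} yields the second.
\end{proof}

\begin{es}
By \eqref{eq:solved}, \(B_r\) is the generating series \((q-1)/(q-e^{(q-1)t})\) of the Eulerian polynomials, evaluated at
\[
u_r=t+r^2q\,\frac{t^3}{3!}+r^3(q+q^2)\frac{t^4}{4!}+r^4(q+11q^2+q^3)\frac{t^5}{5!}+\cdots.
\]
For \(r=2\) and \(n=3,4,5\) we obtain
\[
1+8q+q^2,\qquad 1+35q+35q^2+q^3,\qquad 1+122q+482q^2+122q^3+q^4,
\]
in agreement with the values in \cite{Yuz,FPV}. In type \(D_4\), Theorem \ref{teo:D} subtracts \(6q(1+q)\) from the second polynomial and gives \(1+29q+29q^2+q^3\).
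\end{es}

\section{A complement on weak nested sets}
\label{sec:weak}

In \cite{Gai} the series \(K_{G(r,1)}\) is first introduced as a sum over nested sets, and its product form is a preliminary theorem. We have computed the Betti numbers without that sum. For completeness we check that the two descriptions of \(K_{G(r,1)}\) agree, by a recursion of the kind used in \cite{Yuz}.

A set \(\Sc\) of irreducibles is \emph{nested} if no intersection of two or more pairwise incomparable members is irreducible. For \(X\in\Sc\), let \(d_X\) be the codimension of \(X\) in the intersection of the members of \(\Sc\) that strictly contain it (in \(\C^n\), if there are none). Put \(P(\Sc)=\prod_{X\in\Sc}q[d_X-1]_q\). Let \(w_{n,k}\) be the sum of \(P(\Sc)\) over the nested sets made of \(k\) weak subspaces, for either \(G(r,1,n)\) or \(G(r,r,n)\).

\begin{prop}[{\cite[Theorem 5.1]{Gai}}]
We have
\[
\sum_{n\geq1,\ k\geq0}w_{n,k}\,z^k\frac{t^{n+k-1}}{(n+k-1)!}=e^te^{zh(t)}.
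\]
\end{prop}

\begin{proof}
If \(\Sc\) contains a hyperplane, then \(P(\Sc)=0\). Two weak subspaces of codimension at least two with overlapping index sets have irreducible intersection, while two or more with pairwise disjoint index sets do not. So we may sum over the sets \(\Sc\) in which any two members are comparable or have disjoint index sets. The maximal index sets of such an \(\Sc\), together with the remaining singletons, partition \(\{1,\dots,n\}\) into blocks.

Give \(\Sc\) the weight \(z^{|\Sc|}P(\Sc)\), and let \(v\) be the exponential generating series of the sets with one block. Those with \(i\) blocks have series \(v^i/i!\), so \(e^v=1+\sum_{n\geq1,\,k\geq0} w_{n,k}z^kt^n/n!\). For \(n\geq2\), a set with one block arises uniquely from a set with \(i\geq2\) blocks by adding a weak subspace \(X\) with index set \(\{1,\dots,n\}\) that is contained in all its members. There are \(r^{i-1}\) choices of \(X\), and \(d_X=i-1\). Hence \(v=t+zh(v)\). Lemma \ref{lem:lagrange}, with \(\eta=zh\) and \(f=e^t\), gives for each \(k\)
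\[
\sum_{n\geq1}w_{n,k}\frac{t^{n-1}}{(n-1)!}=\frac1{k!}\,\partial^k\bigl(e^th^k\bigr).
\]
Since \(t^k\) divides \(h^k\), integrating \(k\) times proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMN} P.~Aluffi, M.~Marcolli and E.~Nascimento, Explicit formulas for the Grothendieck class of \(\overline{\mathcal M}_{0,n}\), \emph{Moduli} 2 (2025), e19.

\bibitem{CG} F.~Callegaro and G.~Gaiffi, On models of the braid arrangement and their hidden symmetries, \emph{Int. Math. Res. Not.} (2015); arXiv:1406.1304.

\bibitem{DCP} C.~De Concini and C.~Procesi, Wonderful models of subspace arrangements, \emph{Selecta Math. (N.S.)} 1 (1995), 459--494.

\bibitem{ES} P.~L.~Erd\H{o}s and L.~A.~Sz\'ekely, Applications of antilexicographic order. I. An enumerative theory of trees, \emph{Adv. in Appl. Math.} 10 (1989), 488--496.

\bibitem{EFMPV} C.~Eur, L.~Ferroni, J.~P.~Matherne, R.~Pagaria and L.~Vecchi, Building sets, Chow rings, and their Hilbert series, arXiv:2504.16776.

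\bibitem{FPV} L.~Ferroni, R.~Pagaria and L.~Vecchi, The Poincar\'e polynomial of the type B analogue of \(\overline{\mathcal M}_{0,n+1}\), arXiv:2603.01956.

\bibitem{Ful} W.~Fulton, \emph{Introduction to Toric Varieties}, Ann. of Math. Studies 131, Princeton University Press, 1993.

\bibitem{GaiBlow} G.~Gaiffi, Blowups and cohomology bases for De Concini--Procesi models of subspace arrangements, \emph{Selecta Math. (N.S.)} 3 (1997), 315--333.

\bibitem{GaiKC} G.~Gaiffi, Nested sets, set partitions and Kirkman--Cayley dissection numbers, \emph{European J. Combin.} 43 (2015), 279--288.

\bibitem{Gai} G.~Gaiffi, Exponential formulas for models of complex reflection groups, arXiv:1507.02090.

\bibitem{Ges} I.~M.~Gessel, Lagrange inversion, \emph{J. Combin. Theory Ser. A} 144 (2016), 212--249.

\bibitem{Getzler} E.~Getzler, Operads and moduli spaces of genus 0 Riemann surfaces, in \emph{The Moduli Space of Curves}, Progr. Math. 129, Birkh\"auser, 1995, 199--230.

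\bibitem{Hen} A.~Henderson, Representations of wreath products on cohomology of De Concini--Procesi compactifications, \emph{Int. Math. Res. Not.} (2004); arXiv:math/0307383.

\bibitem{Keel} S.~Keel, Intersection theory of moduli space of stable \(n\)-pointed curves of genus zero, \emph{Trans. Amer. Math. Soc.} 330 (1992), 545--574.

\bibitem{Manin} Yu.~I.~Manin, Generating functions in algebraic geometry and sums over trees, in \emph{The Moduli Space of Curves}, Progr. Math. 129, Birkh\"auser, 1995, 401--417.

\bibitem{PS} R.~Pagaria and T.~Scognamiglio, Equivariant Chow functions and wonderful models for classical root systems, arXiv:2610.03138.

\bibitem{Yuz} S.~Yuzvinsky, Cohomology bases for the De Concini--Procesi models of hyperplane arrangements and sums over trees, \emph{Invent. Math.} 127 (1997), 319--335.

\end{thebibliography}
\end{document}
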